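\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cl}{\operatorname{cl}}

\title{An entropy bound on the number of $k$-SAT functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We combine Shearer's Lemma with random sampling to show that there are $2^{(1+o(1))\binom{n}{k}}$ $k$-SAT functions of $n$ variables whenever $2\leq k\leq(\frac12-c)n$, as conjectured by Bollob\'as and Brightwell. The same argument determines the logarithm of their number up to a constant factor for all $k\leq n$.
\end{abstract}
\maketitle

\subsection*{Introduction}
A {\em $k$-clause} is a disjunction of $k$ literals on distinct variables, and a {\em $k$-SAT function} is a Boolean function that can be written as a conjunction of $k$-clauses. Let $s_{n,k}$ be the number of $k$-SAT functions of $n$ variables. In this note $\log$ is the binary logarithm, and all implied constants are absolute.

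Distinct sets of $k$-clauses without negations define distinct functions, so $\log s_{n,k}\geq\binom nk$. In 2003, Bollob\'as, Brightwell and Leader \cite{BBL} showed that this is asymptotically tight for $k=2$. Bollob\'as and Brightwell \cite{BB} conjectured that for each $c>0$,
\begin{equation}\label{conj}
\log s_{n,k}=(1+o(1))\binom nk\qquad\text{as }n\to\infty,\text{ whenever }2\leq k=k(n)\leq(\tfrac12-c)n.
\end{equation}
For {\em fixed} $k\geq2$, the sharper formula $s_{n,k}=(1+o(1))2^{\binom nk+n}$ is now known. It was proved by Allen \cite{Allen} for $k=2$, by Ilinca and Kahn \cite{IK} for $k=3$, by Dong, Mani and Zhao \cite{DMZ} for $k=4$, and by Balogh, Dong, Lidick\'y, Mani and Zhao \cite{BDLMZ} in general. These proofs use regularity or hypergraph containers, and need $n$ to be very large in terms of $k$. For the whole range $k\leq n/2$, the best earlier bound that we know of is $\log s_{n,k}=O(\sqrt k)\binom nk$, see \cite{BBL,BB}.

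Here we prove \eqref{conj}. Put
$$M:=\frac{2^n\binom nk}{\sum_{i\geq k}\binom ni}\qquad\text{and}\qquad \omega:=\frac{k}{\max\{2k-n,\sqrt k\}}.$$
We show that for all $1\leq k\leq n$,
\begin{equation}\label{result}
M/e\ \leq\ \log s_{n,k}\ \leq\ \bigl(1+O(\omega^{-1/5})\bigr)M.
\end{equation}
As $\omega\geq1$, this determines $\log s_{n,k}$ up to a constant factor for every $k$. If $k\leq n/2$, then $\omega=\sqrt k$ and $M\leq2\binom nk$. If moreover $(n-2k)/\sqrt n\to\infty$, then $M=(1+o(1))\binom nk$. So \eqref{result} gives the conjecture, in a larger range, as soon as $k\to\infty$. The case of bounded $k$ is covered by \cite{BDLMZ}.

What is new in \eqref{result} is the upper bound. The number $M$ is Meshulam's bound \cite{Meshulam} on the size of a family of $(n-k)$-dimensional subcubes none of which is covered by the others, and the lower bound comes from a construction of such families by Ellis \cite{Ellis}.

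Our plan is the one that Bansal, Pendavingh and van der Pol \cite{BPP} used to count matroids: Shearer's Lemma transfers a bound from one well-chosen instance of the problem to all larger instances. Their instance is rank $2$, and ours has $n$ slightly above $2k$. There we show that once a sparse sample of the satisfying assignments is known, only about $M$ values of the function remain in real doubt. This part is close in spirit to the entropy approach of Pippenger \cite{Pippenger} and Kahn \cite{Kahn} to counting monotone functions.

\subsection*{Entropy.}
Let $H(X)$ denote the entropy of a random variable $X$ with finite range, and let $H(X\mid Y):=H(X,Y)-H(Y)$. If $X$ has $m$ possible values then $H(X)\leq\log m$, and the uniform distribution attains this bound. We freely use the chain rule, subadditivity, and the fact that conditioning does not increase entropy. The indicator $1_A$ of an event $A$ of probability $u$ has entropy
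$$h(u):=u\log\frac1u+(1-u)\log\frac1{1-u}\ \leq\ u\log\frac eu.$$
Shearer's Lemma \cite{CGFS} reads as follows.

\begin{lemma}\label{shearer}
Let $X=(X_i)_{i\in P}$ be a random vector with finite range, and let $\mathcal A$ be a family of subsets of $P$ that covers each index at least $r$ times. Then $rH(X)\leq\sum_{A\in\mathcal A}H\bigl((X_i)_{i\in A}\bigr)$.
\end{lemma}

\subsection*{Application to $k$-SAT Functions}
Let $Q:=\{0,1\}^n$ and $d:=n-k$. A {\em $j$-face} of $Q$ is a set obtained by fixing the values of $n-j$ coordinates and leaving the other $j$ coordinates {\em free}. We call the $d$-faces {\em blocks}. The blocks are exactly the sets on which a single $k$-clause is false.

The {\em closure} $\cl(S)$ of a set $S\subseteq Q$ is obtained from $Q$ by deleting all blocks that are disjoint from $S$, and $S$ is {\em closed} if $\cl(S)=S$. A function is $k$-SAT if and only if its set of satisfying assignments is closed, so $s_{n,k}$ is the number of closed sets. Writing $S_B$ for the projection of $S$ to the coordinates in $B\subseteq[n]$, we have
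$$\cl(S)=\Bigl\{x\in Q\ \Big|\ x_B\in S_B\text{ for all }B\in\tbinom{[n]}{k}\Bigr\}.$$
Hence a closed set is determined by its projections to $k$-sets of coordinates, and $S$ and $\cl(S)$ have the same such projections.

\begin{lemma}\label{projection}
If $k\leq m\leq n$, then $\log s_{n,k}\big/\binom nk\leq\log s_{m,k}\big/\binom mk$.
\end{lemma}
\begin{proof}
Let $Z$ be a uniformly random closed subset of $Q$, and let $X:=(Z_B)_{B\in\binom{[n]}k}$. Then $H(X)=\log s_{n,k}$. For an $m$-set $I\subseteq[n]$, the subvector $(Z_B)_{B\in\binom Ik}$ lists the projections of the closure of $Z_I$ in $\{0,1\}^I$, so it takes at most $s_{m,k}$ values. Each $B$ lies in $\binom{n-k}{m-k}$ of the sets $I$. By Lemma \ref{shearer},
$$\binom{n-k}{m-k}\log s_{n,k}\leq\binom nm\log s_{m,k},$$
and it remains to note that $\binom nm\binom mk=\binom nk\binom{n-k}{m-k}$.
\end{proof}

This is the counterpart of \cite[Lemma 2]{BPP}. It is also an instance of the monotonicity theorem of Bollob\'as and Thomason for hereditary properties \cite{BT}, and we claim no novelty for it. With $m=2k$ and the trivial estimate $\log s_{m,k}\leq2^m$, it gives the earlier bound $O(\sqrt k)\binom nk$.

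The lemma allows us to work in the range
\begin{equation}\label{window}
k\leq n\leq2k+2\sqrt{k\ln k}.
\end{equation}
We need two properties of this range, both of which fail when $k\leq(\frac12-c)n$. Let $W$ be the number of tosses of a fair coin up to and including the $k$-th head. Then $W$ has mean and variance $2k$, and
\begin{equation}\label{coin}
\Pr(W=i)=\binom{i-1}{k-1}2^{-i},\qquad \Pr(W\leq n)=2^{-n}\sum_{i\geq k}\binom ni=\frac1M\binom nk.
\end{equation}

\begin{lemma}\label{estimates}
Assume \eqref{window}. Then $2^n=O(\omega^3M)$. If $\omega\geq2$, then $\E\bigl[(n-W)^2\mid W\leq n\bigr]=O(n\log\omega)$.
\end{lemma}
\begin{proof}
For $i\geq k$ we have $\binom n{i+1}\leq\frac{n-k}{k}\binom ni$. If $2k-n\geq\sqrt k$, it follows that $2^n/M\leq k/(2k-n)=\omega$. Otherwise $\omega=\sqrt k$, and by Stirling's formula
$$M\geq\binom nk=\Omega\bigl(2^nk^{-1/2}e^{-(n-2k)^2/(2n)}\bigr)=\Omega(2^nk^{-3/2}).$$
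This proves the first claim.

If $n\geq2k$, then $\omega=\sqrt k$ and $\Pr(W\leq n)\geq\frac12$, so the conditional expectation is at most $2((n-2k)^2+2k)=O(n\log\omega)$. The ratio $\Pr(W=i-1)/\Pr(W=i)=2(i-k)/(i-1)$ increases with $i$, so the distribution of $n-W$ given $W\leq n$ is stochastically increasing in $n$. For $n<2k$, the conditional expectation is therefore at most its value at $n=2k$, which is at most $4k\leq4n$.
\end{proof}

In the next two sections we assume \eqref{window}, and that $\omega$ exceeds a large absolute constant. Then $k$ and $d$ are both at least $n/3$. By treating $u\geq\omega^{-5}$ and $u<\omega^{-5}$ separately, we also get
\begin{equation}\label{hbound}
h(u)\leq6u\log\omega+\omega^{-4}\qquad\text{for all }u\in[0,1].
\end{equation}

\subsection*{Shallow Points and Rich Points.}
Put $t:=n/\sqrt\omega$. Given $U\subseteq Q$, call a block {\em light} if it contains at most $t$ points of $U$, and call a point of $U$ {\em shallow} if it lies in a light block. With $1$ in place of $t$, Meshulam's theorem says that there are at most $M$ shallow points. We show that almost the same bound holds for our much larger $t$. The random chain of faces that we use is a probabilistic form of the proof of Meshulam's theorem in \cite{Ellis}.

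\begin{lemma}\label{shallow}
Every set $U\subseteq Q$ has at most $\bigl(1+O(\omega^{-1/4}\log\omega)\bigr)M$ shallow points.
\end{lemma}
\begin{proof}
By the {\em neighbours} of a point we mean the points of $U$ at Hamming distance $1$ from it. To each shallow point $x$ we assign a light block $C_x\ni x$ and a set of {\em rivals}.

If some light block contains $x$ and at most $\sqrt t+1$ neighbours of $x$, we say that $x$ is {\em low}. We then let $C_x$ be such a block, and the rivals of $x$ are all its neighbours in $C_x$. The other shallow points are {\em high}. For a high point $x$, we let $C_x$ be any light block containing $x$, and the rivals of $x$ are its high neighbours in $C_x$.

Each shallow point has at most $2\sqrt t$ rivals. This is clear for low points. If $x$ is high, then each rival of $x$ has more than $\sqrt t$ neighbours in $C_x$ other than $x$, and these are at distance $2$ from $x$. There are at most $t$ points in $U\cap C_x$, and a point at distance $2$ from $x$ is adjacent to at most two rivals. So $x$ has at most $2t/\sqrt t$ rivals.

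Now choose a point $y\in Q$ and a permutation $\sigma$ of $[n]$, uniformly and independently. Let $F_i$ be the set of points that agree with $y$ on the coordinates $\sigma(1),\ldots,\sigma(i)$, so that
$$Q=F_0\supset F_1\supset\cdots\supset F_n=\{y\}\supset F_{n+1}:=\emptyset.$$
Fix a shallow point $x$, and let $\tau=\tau(x)$ be the largest $i$ such that $x\in F_i$. Then $\tau$ is independent of $\sigma$, and $\Pr(\tau\geq i)=2^{-i}$ for $0\leq i\leq n$. Let $\rho$ be the last position in $\sigma$ of one of the $k$ fixed coordinates of $C_x$. Let $A_x$ be the event that $\rho\leq\tau$, or equivalently that $F_\tau\subseteq C_x$. For $k\leq i\leq n$,
$$\Pr(A_x\text{ and }\rho=i)=\frac{\binom{i-1}{k-1}}{\binom nk}\,2^{-i}.$$
By \eqref{coin}, it follows that $\Pr(A_x)=1/M$, and that $\rho$ given $A_x$ is distributed as $W$ given $W\leq n$. Put $j:=n-\tau$. On $A_x$ we have $0\leq j\leq n-\rho$, so $\E[j^2\mid A_x]=O(n\log\omega)$ by Lemma \ref{estimates}.

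Let $E_x$ be the event that $A_x$ occurs and that in addition
\begin{itemize}
\item[(i)] $F_\tau$ contains no point of $U$ at distance at least $2$ from $x$,
\item[(ii)] $F_\tau$ contains no rival of $x$, and
\item[(iii)] $F_{\tau+1}$ contains no neighbour of $x$.
\end{itemize}
Condition on $A_x$ and on $j$. If $j=0$, then (i)--(iii) hold. Otherwise, the free coordinates of $F_\tau$ form a uniformly random $j$-subset of the $d$ free coordinates of $C_x$, and $\sigma(\tau+1)$ is uniform among these $d$ coordinates. So a point of $C_x$ at distance $r$ from $x$ lies in $F_\tau$ with probability at most $(j/d)^r$. A neighbour of $x$ lies in $F_{\tau+1}$ only if it differs from $x$ in the coordinate $\sigma(\tau+1)$. Hence one of (i)--(iii) fails with probability at most
$$t\,\frac{j^2}{d^2}+2\sqrt t\,\frac jd+\frac td.$$
Averaging over $j$, and using $d\geq n/3$ and $t=n/\sqrt\omega$, we obtain
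$$\Pr(E_x)\geq\bigl(1-O(\omega^{-1/4}\log\omega)\bigr)/M.$$

It now suffices to show that the events $E_x$ are pairwise disjoint. If $E_x$ occurs, then by (i) and (iii), $F_{\tau(x)}$ is the last face of the chain that meets $U$. So if $E_x$ and $E_{x'}$ both occur for some $x\neq x'$, then $F_{\tau(x)}=F_{\tau(x')}$. This face contains $x$ and $x'$, and lies in $C_x\cap C_{x'}$. By (i), the two points are neighbours. If one of them is low, then the other is its rival. If both are high, then each is a rival of the other. Either way (ii) is violated.
\end{proof}

We will use the lemma in the following weighted form. The proof is a sampling argument of the type introduced by Clarkson and Shor \cite{CS}.

\begin{lemma}\label{weighted}
Let $\mu:Q\to[0,1]$ and $a>0$. Suppose that each $x$ with $\mu(x)>0$ lies in a block $C$ such that $\sum_{z\in C}\mu(z)\leq a$. Then
$$\sum_{x\in Q}h(\mu(x))\leq\Bigl(1+O(\omega^{-1/4}\log\omega)+O\bigl(\tfrac at\log\omega\bigr)\Bigr)M.$$
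\end{lemma}
\begin{proof}
Let $\eta:=4a/t$ and $U:=\{x\mid\mu(x)\geq\eta\}$. A block of weight at most $a$ contains at most $t/4$ points of $U$. So all points of $U$ are shallow, and Lemma \ref{shallow} bounds $|U|$.

Form a random set $V$ by including each $x\notin U$ independently with probability $\mu(x)/\eta$. Let $x\notin U$ have $\mu(x)>0$, and let $C\ni x$ be a block of weight at most $a$. Given that $x\in V$, the expected number of other points of $V$ in $C$ is at most $t/4$. By Markov's inequality, $x$ is then a shallow point of $V$ with probability at least $\frac12$. By Lemma \ref{shallow}, $V$ never has more than $2M$ shallow points, and so $\sum_{x\notin U}\mu(x)\leq4\eta M$.

Using $h\leq1$ on $U$ and \eqref{hbound} outside $U$, we find
$$\sum_{x\in Q}h(\mu(x))\leq|U|+24\eta M\log\omega+2^n\omega^{-4}.$$
The last term is $O(M/\omega)$ by Lemma \ref{estimates}.
\end{proof}

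Next, put $\ell:=\lceil(n/\omega)\log\omega\rceil$. We say that $x\in Q$ is {\em rich} for a set $S\subseteq Q$ if more than $\omega^{2\ell}$ blocks contain $x$ and are disjoint from $S\setminus\{x\}$. We need the following case of the Kruskal--Katona theorem \cite{Kruskal,Katona}: for integers $\ell\leq d\leq b$, the members of a family of at least $\binom bd$ sets of size $d$ together have at least $\binom b\ell$ subsets of size $\ell$.

\begin{lemma}\label{rich}
For any $S\subseteq Q$, at most $2^n\omega^{-\log\omega}$ points of $S$ are rich for $S$.
\end{lemma}
\begin{proof}
Let $b:=d+2\ell$. As $2k-n\leq k/\omega\leq\ell$, we have $2b\geq n+2\ell$. As $\omega$ is large, we also have $\ell\leq d$, $b\leq n$ and $\binom bd=\binom b{2\ell}\leq(en/2\ell)^{2\ell}\leq\omega^{2\ell}$.

Let $x\in S$ be rich, and apply the Kruskal--Katona theorem to the sets of free coordinates of the blocks that meet $S$ exactly in $x$. It shows that at least $\binom b\ell$ of the $\ell$-faces meet $S$ exactly in $x$. There are $2^{n-\ell}\binom n\ell$ faces of dimension $\ell$ in all, so the number of rich points of $S$ is at most
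$$2^{n-\ell}\binom n\ell\Big/\binom b\ell=2^n\prod_{i=0}^{\ell-1}\frac{n-i}{2b-2i}\leq2^n\Bigl(1+\frac\ell n\Bigr)^{-\ell}\leq2^{n-\ell^2/n}.$$
Finally $\ell^2/n\geq\log^2\omega$, since $\omega\leq\sqrt k\leq\sqrt n$.
\end{proof}

\subsection*{Sampling.}
Let $Z$ be a uniformly random closed subset of $Q$. A {\em $p$-sample} of $Z$ is a subset that contains each point of $Z$ independently with probability $p$. For a $p$-sample $S$, we measure the remaining uncertainty by
$$g(p):=\sum_{x\in Q}H(1_{x\in Z}\mid S).$$

\begin{lemma}\label{sample}
For $\omega^{-4}\leq p\leq1$, we have
$$g(p)\leq\bigl(1+O(\omega^{-1/4}\log\omega)+O(p^{-1}\omega^{-1/2}\log^3\omega)\bigr)M.$$
\end{lemma}
\begin{proof}
Let $a:=8\ell\ln(\omega)/p$. As $Z$ is closed, it contains $\cl(S)$. We split $Z\setminus\cl(S)$ in two parts. Let $Z''$ consist of the points that lie in some block $C$ with $C\cap S=\emptyset$ and $|C\cap Z|>a$, and let $Z'$ consist of the other points. Since $S$ determines $\cl(S)$,
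\begin{equation}\label{split}
g(p)\leq\sum_{x\in Q}H(1_{x\in Z'}\mid S)+\sum_{x\in Q}H(1_{x\in Z''}).
\end{equation}

For the first sum, fix a value of $S$ and put $\mu(x):=\Pr(x\in Z'\mid S)$. Let $C$ be a block disjoint from $S$. If $C$ contains a point of $Z'$, then $|C\cap Z|\leq a$ by the definition of $Z'$. So $|C\cap Z'|\leq a$ always holds, and hence $\sum_{z\in C}\mu(z)\leq a$. A point with $\mu(x)>0$ is outside $\cl(S)$, so it lies in such a block. Thus Lemma \ref{weighted} applies to $\mu$, with $a/t=O(p^{-1}\omega^{-1/2}\log^2\omega)$. Averaging over $S$, we see that the first sum in \eqref{split} satisfies the claimed bound.

For the second sum, fix a value of $Z$. Write $S=S'\cup S''$, where $S'$ and $S''$ are independent $q$-samples and $(1-q)^2=1-p$, so that $q\geq p/2$. Whether a point $x$ is rich for $S'$ is independent of whether $x\in S'$. By Lemma \ref{rich}, the expected number of points of $Z$ that are rich for $S'$ is therefore at most $q^{-1}2^n\omega^{-\log\omega}$.

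Now fix $S'$ as well, and let $x\in Z$ be a point that is not rich for $S'$. At most $\omega^{2\ell}$ blocks through $x$ are disjoint from $S'$. If $x\in Z''$, then one of these blocks has more than $a$ points of $Z$ and misses $S''$. This happens with probability at most
$$\omega^{2\ell}(1-q)^a\leq\omega^{2\ell}e^{-pa/2}=\omega^{-2\ell}.$$
Altogether, $\E|Z''|\leq2^n(2\omega^{4-\log\omega}+\omega^{-2\ell})\leq2^n\omega^{-5}$. By \eqref{hbound} and Lemma \ref{estimates}, the second sum in \eqref{split} is $O(2^n\omega^{-4})=O(M/\omega)$.
\end{proof}

We must also pay for the sample itself. It is cheap if we reveal it in rounds, doubling the density each time, because each round makes most of the next one predictable.

\begin{lemma}\label{base}
$\log s_{n,k}\leq\bigl(1+O(\omega^{-1/5})\bigr)M$.
\end{lemma}
\begin{proof}
Let $p_i:=2^i\omega^{-4}$, and let $r$ be the largest integer with $p_r\leq\omega^{-1/4}$, so that $r=O(\log\omega)$. Give the points of $Q$ independent uniform labels in $[0,1]$, independently of $Z$. Let $R_i$ be the set of points with label at most $p_i$, and put $R:=(R_0,\ldots,R_r)$. Then $S_i:=Z\cap R_i$ is a $p_i$-sample of $Z$, and by the chain rule
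$$\log s_{n,k}=H(Z\mid R)\leq H(S_0\mid R)+\sum_{i=0}^{r-1}H(S_{i+1}\mid S_i,R)+H(Z\mid S_r).$$
The first term is at most $\E|R_0|=2^n\omega^{-4}=O(M/\omega)$. The last term is at most $g(p_r)$ by subadditivity.

Given $R$ and $S_i$, the set $S_{i+1}$ is determined by the indicators $1_{x\in Z}$ for $x\in R_{i+1}\setminus R_i$. Whatever the value of $R_i$, each point lies in $R_{i+1}\setminus R_i$ with probability at most $p_{i+1}$, independently of $Z$. Hence
$$H(S_{i+1}\mid S_i,R)\leq p_{i+1}\sum_{x\in Q}H(1_{x\in Z}\mid S_i,R_i)\leq2p_i\,g(p_i).$$
By Lemma \ref{sample},
$$\sum_{i=0}^{r-1}2p_i\,g(p_i)=O\bigl(p_r+r\,\omega^{-1/2}\log^3\omega\bigr)M\qquad\text{and}\qquad g(p_r)\leq\bigl(1+O(\omega^{-1/4}\log^3\omega)\bigr)M.$$
All the error terms are $O(\omega^{-1/5}M)$.
\end{proof}

\subsection*{Finishing Up.}
We now drop the assumptions on $n$ and $\omega$.

\begin{theorem}\label{main}
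For all $1\leq k\leq n$, we have $M/e\leq\log s_{n,k}\leq\bigl(1+O(\omega^{-1/5})\bigr)M$.
\end{theorem}
\begin{proof}
Suppose first that \eqref{window} holds. If $\omega$ is large, the upper bound is Lemma \ref{base}. If $\omega$ is bounded, it follows from $\log s_{n,k}\leq2^n$ and Lemma \ref{estimates}.

Next suppose that $n>m:=\lfloor2k+2\sqrt{k\ln k}\rfloor$. Then $\omega=\sqrt k$ both for $(n,k)$ and for $(m,k)$. As $2k\leq m\leq4k$, we have $\Pr(W\leq m)\geq\frac12$, and by Hoeffding's inequality
$$\Pr(W>m)\leq\exp\bigl(-2(m/2-k+1)^2/m\bigr)\leq k^{-1/2}.$$
Lemma \ref{projection}, the upper bound for $(m,k)$, and \eqref{coin} now give
$$\frac{\log s_{n,k}}{\binom nk}\leq\frac{\log s_{m,k}}{\binom mk}\leq\frac{1+O(\omega^{-1/5})}{\Pr(W\leq m)}=1+O(\omega^{-1/5}).$$
Since $\binom nk\leq M$, the upper bound holds in all cases.

For the lower bound we repeat the construction of Ellis \cite{Ellis}. A Hamming ball of radius $d$ has $v:=\sum_{i\geq k}\binom ni$ points, and a fraction $\beta:=M/2^n$ of them are at distance exactly $d$ from its centre. Let $T$ contain each point of $Q$ independently with probability $1-e^{-1/v}$. A given point is at distance exactly $d$ from $T$ with probability $e^{-(1-\beta)}-e^{-1}\geq\beta/e$. So for some $T$, the set $D$ of such points has size at least $M/e$. Each $x\in D$ spans a block together with a nearest point of $T$. The other points of this block are closer to $T$, so it meets $D$ only in $x$. The $2^{|D|}$ unions of these blocks are therefore distinct, and their complements are closed.
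\end{proof}

\begin{corollary}
Let $n\to\infty$, and let $k=k(n)\geq2$ satisfy $(n-2k)/\sqrt n\to\infty$. Then $\log s_{n,k}=(1+o(1))\binom nk$. In particular, \eqref{conj} holds.
\end{corollary}
\begin{proof}
We have seen that $\log s_{n,k}\geq\binom nk$. For the upper bound we may pass to a subsequence on which $k$ is constant or tends to infinity. In the first case, $s_{n,k}=(1+o(1))2^{\binom nk+n}$ by \cite{BDLMZ}, and $n=o\bigl(\binom nk\bigr)$. In the second case $\omega=\sqrt k\to\infty$, and $\Pr(W\leq n)\to1$ by Chebyshev's inequality. So $M=(1+o(1))\binom nk$ by \eqref{coin}, and Theorem \ref{main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Allen} P. Allen. Almost every 2-SAT function is unate. {\em Israel J. Math.}, 161:311--346, 2007.

\bibitem{BDLMZ} J. Balogh, D. Dong, B. Lidick\'y, N. Mani, and Y. Zhao. Nearly all $k$-SAT functions are unate. In {\em Proc. 55th ACM Symposium on Theory of Computing}, 2023.

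\bibitem{BPP} N. Bansal, R. A. Pendavingh, and J. G. van der Pol. An entropy argument for counting matroids. {\em J. Combin. Theory Ser. B}, 109:258--262, 2014.

\bibitem{BB} B. Bollob\'as and G. R. Brightwell. The number of $k$-SAT functions. {\em Random Structures Algorithms}, 22:227--247, 2003.

\bibitem{BBL} B. Bollob\'as, G. R. Brightwell, and I. Leader. The number of 2-SAT functions. {\em Israel J. Math.}, 133:45--60, 2003.

\bibitem{BT} B. Bollob\'as and A. Thomason. Projections of bodies and hereditary properties of hypergraphs. {\em Bull. London Math. Soc.}, 27:417--424, 1995.

\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl, and J. B. Shearer. Some intersection theorems for ordered sets and graphs. {\em J. Combin. Theory Ser. A}, 43:23--37, 1986.

\bibitem{CS} K. L. Clarkson and P. W. Shor. Applications of random sampling in computational geometry, II. {\em Discrete Comput. Geom.}, 4:387--421, 1989.

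\bibitem{DMZ} D. Dong, N. Mani, and Y. Zhao. Enumerating $k$-SAT functions. In {\em Proc. ACM-SIAM Symposium on Discrete Algorithms}, 2022.

\bibitem{Ellis} D. Ellis. Irredundant families of subcubes. {\em Math. Proc. Cambridge Philos. Soc.}, 150:257--272, 2011.

\bibitem{IK} L. Ilinca and J. Kahn. The number of 3-SAT functions. {\em Israel J. Math.}, 192:869--919, 2012.

\bibitem{Kahn} J. Kahn. Entropy, independent sets and antichains: a new approach to Dedekind's problem. {\em Proc. Amer. Math. Soc.}, 130:371--378, 2002.

\bibitem{Katona} G. O. H. Katona. A theorem of finite sets. In {\em Theory of Graphs (Tihany, 1966)}, pages 187--207. Academic Press, 1968.

\bibitem{Kruskal} J. B. Kruskal. The number of simplices in a complex. In {\em Mathematical Optimization Techniques}, pages 251--278. Univ. of California Press, 1963.

\bibitem{Meshulam} R. Meshulam. On families of faces in discrete cubes. {\em Graphs Combin.}, 8:287--289, 1992.

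\bibitem{Pippenger} N. Pippenger. Entropy and enumeration of Boolean functions. {\em IEEE Trans. Inform. Theory}, 45:2096--2100, 1999.

\end{thebibliography}
\end{document}
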